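# Convex σ-sequential effect algebras are unit intervals of JB-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the convex σ-sequential effect algebras of Gudder and Greechie are, as convex effect algebras, exactly the unit intervals of monotone σ-complete JB-algebras. This answers a question of van de Wetering. We make no assumption on dimension, atoms or states, and we do not assume that the product is continuous in its first argument.

## 1. Introduction

Let $V$ be an ordered real vector space with order unit $1$. Put $E=[0,1]$ and $a'=1-a$. Every convex effect algebra has this form [GP]. Given a binary operation $\circ$ on $E$, write $a\mid b$ if $a\circ b=b\circ a$. Following [GG], $E$ is a *convex σ-sequential effect algebra* (convex σ-SEA) if increasing sequences in $E$ have suprema and the following hold.

- **S1.** $a\circ(b+c)=a\circ b+a\circ c$ when $b+c\le1$.
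- **S2.** $1\circ a=a$.
- **S3.** If $a\circ b=0$, then $b\circ a=0$.
- **S4.** If $a\mid b$, then $a\mid b'$ and $a\circ(b\circ c)=(a\circ b)\circ c$ for all $c$.
- **S5.** If $c\mid a$ and $c\mid b$, then $c\mid a\circ b$, and $c\mid a+b$ when $a+b\le1$.
- **S6.** If $b_n\uparrow b$, then $a\circ b_n\uparrow a\circ b$. If also $a\mid b_n$ for all $n$, then $a\mid b$.

Replacing sequences by directed sets gives a *convex normal SEA*. The model is the Lüders product $a^{1/2}ba^{1/2}$.

Van de Wetering asked: "do there exist convex σ-sequential effect algebras that are not Jordan algebras?" [W1, §6]. The problem is raised again for normal SEAs in [WWW].

**Previous results.** In general, $V$ is known to have a spectral theorem and a homogeneous cone [W1]; see also [JP]. A Jordan structure has been obtained under each of the following additional hypotheses.

1. There is a compatible Hilbert space structure [W1].
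2. The space is finite-dimensional and $a\mapsto a\circ b$ is norm continuous [W2].
3. The algebra is atomic, its rank-two corners are finite-dimensional, and the product is norm continuous [W4, Theorem 5.2.35].
4. For projections $p,q$ one has $p\circ(q\circ p)=(p\circ q)^2$, and every state with value $1$ at $p$ is invariant under $b\mapsto p\circ b$. See [W2, WW].

We show that no additional hypothesis is needed. In a Jordan algebra, write $U_ab=2a*(a*b)-(a*a)*b$.

**Theorem 1.1.** *The interval $E$ admits a product making it a convex σ-SEA if and only if $V$, with its given order and unit, is a monotone σ-complete JB-algebra. Every such product satisfies $a\circ a=a*a$, and $p\circ b=U_pb$ for projections $p$.*

**Corollary 1.2.** *The interval $E$ admits a product making it a convex normal SEA if and only if $V$ is a monotone complete JB-algebra. It admits such a product and has separating normal states if and only if $V$ is a JBW-algebra.*

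The sequential product itself need not be unique, even on Hilbert space [LW].

**Method.** We use carriers and compressions, which also appear in Foulis's *Synaptic algebras* [F, §§2, 4, 5]. There, carrier projections turn compressions into Sasaki maps on the projection lattice, and the lattice structure is read off from these maps. Foulis starts with a Jordan product. In our setting, the action of a composite of compressions on carriers determines it up to a central factor (Lemmas 2.3 and 2.4). This forces an order-theoretic Schur complement to scale quadratically, except in rank two, which needs a separate Banach space argument. The Jordan product is then built by the order derivation method of Iochum, Alfsen and Shultz [IS; AS, Chapter 9].

## 2. Corners

Until the converse in §7, $E$ is a convex σ-SEA. We use the following basic theory from [GG] and [W1, §§3–4].

**(A)** $V$ is a monotone σ-complete Banach order unit space. The product extends to positive linear maps $L_a:V\to V$ for $a\ge0$, with $L_a1=a$ and $L_{\lambda a}=\lambda L_a$. These maps preserve bounded monotone sequential limits.

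**(B)** Positive elements $a,b$ *commute* if $L_ab=L_ba=:ab$. In that case $L_aL_b=L_bL_a=L_{ab}$. Commutants span subspaces that are closed under bounded monotone sequential limits, and hence in norm. The bicommutant of a commuting set is isomorphic as an ordered algebra to $C(Y)$, where $Y$ is compact and closures of cozero sets are open.

In particular, the *simple* elements, meaning finite linear combinations of orthogonal projections, are dense. The centre $Z$ is an algebra of this form. It acts on $V$ by $cv=L_cv$, extended linearly in $c$, and every $L_a$ is $Z$-linear.

**(C)** An effect $p$ is a *projection*, meaning $p\circ p=p$, if and only if no nonzero effect lies below both $p$ and $p'$. The *compression* $L_p$ is then idempotent, and its range is the *corner*
$$V_p=\{v:-np\le v\le np\text{ for some }n\}.$$
For $b\ge0$ we have $L_pb=0$ if and only if $b\in V_{p'}$. An element commutes with $p$ if and only if it lies in $V_p+V_{p'}$, that is, it is fixed by $\Pi_p=L_p+L_{p'}$. Comparable projections commute, and sums of orthogonal projections are projections. If $p,q$ commute, then $V_p\cap V_q=V_{pq}$. The interval $[0,p]$ is again a convex σ-SEA.

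For $a\ge0$, the *carrier* $a^\circ=\sup_n\min(na,1)$ is a projection. The positive cone of $V_{a^\circ}$ is the smallest hereditary subcone that contains $a$ and is closed under bounded increasing sequential limits. Thus **corners depend only on the order**, and linear order isomorphisms preserve them.

Two corners $F,H$ have a meet $F\wedge H$, a corner with positive cone $F_+\cap H_+$. For $V_p$ and $V_q$, its projection is $((p'+q')^\circ)'$.

An order unit $u$ is invertible by (B), so $L_u$ is an order automorphism taking $1$ to $u$. Transporting the product makes $[0,u]$ a convex σ-SEA. We speak of *$u$-projections* and *$u$-compressions*, and all our results apply with any unit. Applying the $u$-compression shows that the $u$-projection of a corner $F$ is the largest element of $F$ below $u$.

Call corners $F,H$ *complementary* if $F\wedge H=0$ and $F_++H_+$ contains an order unit.

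**Lemma 2.1.** *Suppose $F\wedge H=0$, $a\in F_+$, $b\in H_+$, and $u=a+b$ is an order unit. Then $a$ and $b$ are the $u$-projections of $F$ and $H$.*

*Proof.* If $r$ is the $u$-projection of $F$, then $0\le r-a\le b$. Hence $r-a\in F\wedge H=0$. The argument for $b$ is the same. ∎

**Lemma 2.2.** *Let $h$ be a projection and $F$ a corner with $\Pi_hF\subseteq F$. If $v$ commutes with $h$, and $g$ is the largest element of $F$ below $v$, then $g$ commutes with $h$.*

*Proof.* We have $\Pi_hg\le v$, so $d=g-\Pi_hg\ge0$. Since $L_hd=L_{h'}d=0$, (C) gives $d=0$. ∎

**Lemma 2.3.** *A positive linear map $T:V\to V$ that maps every corner into itself is multiplication by a central element.*

*Proof.* For each projection $r$, the element $c=T1=Tr+Tr'$ lies in $V_r+V_{r'}$. So $c$ is central and $Tr=L_rc=cr$. The projections span a dense subspace. ∎

**Lemma 2.4.** *If $H$ is complementary to $V_p$, then $L_{p'}:H\to V_{p'}$ is an order isomorphism. Consequently, two corners with a common complement are $Z$-linearly order isomorphic.*

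*Proof.* Choose an order unit $u=a+b$ with $a\in(V_p)_+$ and $b\in H_+$. Let $R$ be the $u$-compression onto $H$. It vanishes on $V_p$. It also preserves every corner containing $V_p$, since the $u$-projection of such a corner dominates $a$ and so commutes with $b$. For a projection $r\le p'$ we therefore have
$$L_{p'}RV_r\subseteq L_{p'}V_{p+r}=V_r.$$

By Lemma 2.3, $L_{p'}R$ acts on $V_{p'}$ as multiplication by a central element $c$ of $V_{p'}$. For some $\varepsilon>0$,
$$c=L_{p'}R1\ge\varepsilon L_{p'}b=\varepsilon L_{p'}u.$$
So $c$ is invertible, and $L_{p'}R$ is an order automorphism of $V_{p'}$. Interchanging the roles of $1$ and $u$ shows that $RL_{p'}$ is an order automorphism of $H$. Hence $L_{p'}|_H$ is bijective with positive inverse. ∎

## 3. Schur complements

Fix a projection $p$. Put $P=L_p$, $P'=L_{p'}$ and $V_{1/2}=\ker P\cap\ker P'$, so that $V=V_p\oplus V_{1/2}\oplus V_{p'}$. For a projection $r\le p'$,
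$$b\ge0,\quad P'b\in V_r\quad\Longrightarrow\quad b\in V_{p+r},\tag{1}$$
because $L_{p'-r}b=L_{p'-r}P'b=0$.

Let $D$ be the set of $x\in V_{1/2}$ such that $u=w+x+p'$ is an order unit for some $w\in V_p$. It is an open convex neighbourhood of $0$ in $V_{1/2}$. If $a$ is the $u$-projection of $V_p$, then
$$Q(x):=w-a=\min\{y\in V_p:y+x+p'\ge0\}.$$
This is an abstract form of the shorted operator construction [AT]. The function $Q$ is positive and convex, and $Q(0)=0$.

The element
$$z(x)=Q(x)+x+p'=u-a$$
is an order unit of a corner $H(x)$ complementary to $V_p$. By Lemma 2.4,
$$\theta_x=P'|_{H(x)}:H(x)\to V_{p'}$$
is an order isomorphism taking $z(x)$ to $p'$.

Sections 3–6 prove the following inequality.

**Proposition 3.1.** *We have $Q(tx)\le t^2Q(x)$ for $x\in D$ and $0\le t\le1$.*

**Lemma 3.2.** *Let $x\in D$, let $e\le p$ be a projection, and put $C=L_{e+p'}$.*

*(a) If $b\in H(x)_+$, $d\in V_e$ and $0\le d\le Cb$, then $d=0$.*

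*(b) In the corner $V_{e+p'}$, with $e$ in place of $p$, we have $Cx\in D$ and $Q(Cx)=L_eQ(x)$.*

*(c) If $Q(x)=2Q(x/2)$, then $Q(x)=0$.*

*Proof.* (a) Take $u$ as above and let $a_1$ be the $u$-projection of $V_{p-e}$. Let $K$ be the corner with $u$-projection $a_1+z(x)$. Then $H(x)\subseteq K$ and $K\cap V_p=V_{p-e}$. Since $K\supseteq V_{p-e}$, it is invariant under $C$. Hence $Cb\in K$, and $d\in K\cap V_e=0$.

(b) The element $Cu$ is an order unit of $V_{e+p'}$, so $Cx\in D$ there. Since $Cz(x)=L_eQ(x)+Cx+p'$ is positive, we have
$$0\le L_eQ(x)-Q(Cx)\le Cz(x).$$
Now apply (a).

(c) The hypothesis gives $2z(x/2)=z(x)+p'$. So $z(x)$ and $p'$ both lie in $H(x/2)$, where $P'$ is injective. Thus $z(x)=p'$. ∎

The *gap* of $x_0,x_1\in D$ is
$$g(t)=(1-t)Q(x_0)+tQ(x_1)-Q((1-t)x_0+tx_1),\qquad 0\le t\le1.$$
It is the largest element of $V_p$ below $(1-t)z(x_0)+tz(x_1)$.

**Lemma 3.3.** *Suppose $g(1/2)$ is an order unit of $V_p$.*

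*(a) There are a projection $f\le p'$ and an element $k\in H(x_0)\wedge H(x_1)$, with $P'k=p'-f$, that have the following property. The elements $y_i=z(x_i)-k$ are order units of corners $H_i\subseteq U:=V_{p+f}$, and $V_p,H_0,H_1$ are pairwise complementary in $U$.*

*(b) For each $t$ there is a central element $c_t$ of $V_p$ with $g(t)=c_t\,g(1/2)$.*

*Proof.* (a) Write $z_i=z(x_i)$, $\theta_i=\theta_{x_i}$ and $K=H(x_0)\wedge H(x_1)$. The image $P'K$ is a corner of $V_{p'}$, say $V_{p'-f}$. Let $k\in K_+$ be the preimage of $p'-f$. Then $y_i=\theta_i^{-1}f$ is an order unit of the corner $H_i=\theta_i^{-1}V_f$. By (1), $H_i\subseteq U$. Since $P'U=V_f$ and $P'$ is injective on $K$, we have $K\wedge U=0$.

The elements $z_0+z_1=2g(1/2)+2z((x_0+x_1)/2)$ and $p+z_i$ are order units of $V$. They equal $2k+(y_0+y_1)$ and $k+(p+y_i)$. By Lemma 2.1, $y_0+y_1$ and $p+y_i$ are order units of $U$. Also $H_0\wedge H_1\subseteq K\wedge U=0$ and $V_p\wedge H_i=0$. This proves (a).

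(b) The $(z_0+z_1)$-compression onto $U$ kills $k$. Hence $g(t)$ is also the largest element of $V_p$ below $v_t=(1-t)y_0+ty_1$. From now on work in $U$ with unit $u=y_0+y_1$. The elements $y_0,y_1$ are complementary $u$-projections.

Let $r\le f$ be a projection for the original unit, and put $r_i=\theta_i^{-1}r$. By the order characterization in (C), $r_i$ is a $u$-projection, and every $u$-projection below $y_i$ arises in this way. Put $h=r_0+r_1$.

By (1), $h\in V_{p+r}$ and $u-h\in V_{p+f-r}$. The $u$-projections of these two corners therefore commute with $h$. So $\Pi_h$ preserves both corners, and hence their intersection $V_p$. Since $v_t$ commutes with $h$, Lemma 2.2 shows that $g(t)$ does too.

Let $R$ be the $u$-compression onto $H_0$. It maps the corners of $h$ and $u-h$ into those of $r_0$ and $y_0-r_0$. Thus $Rg(t)$ commutes with every $r_0$, and so is central in $H_0$.

By Lemma 2.4, $R:V_p\to H_0$ is an order isomorphism. Hence $Rg(1/2)$ is invertible, and $Rg(t)=c\,Rg(1/2)$ for some positive central $c\in H_0$. The positive map $v\mapsto R^{-1}(c\,Rv)$ preserves every corner of $V_p$. Lemma 2.3, applied to $V_p$ with its original unit, gives (b). ∎

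## 4. A normal form, and the noncommutative case

Suppose that Proposition 3.1 fails for some $x$ and $t_0$. We derive a contradiction in this section and in §6.

Choose a suitable spectral projection $e$ of $Q(t_0x)-t_0^2Q(x)$ and apply Lemma 3.2(b). We may then assume that $p\ne0$ and that this difference is an order unit of $V_p$. Since $Q(t_0x)\le t_0Q(x)$, the element $Q(x)$ is an order unit of $V_p$ as well.

By Lemma 3.2(c), the positive element $Q(x)-2Q(x/2)$ is nonzero. Compressing again, we may assume that it too is an order unit of $V_p$.

Apply Lemma 3.3(a) to the pair $0,x$. Since $H(0)=V_{p'}$, we have $k=p'-f$, and so $x\in V_{p+f}$. For $y\in V_p$, the inequalities $y+tx+p'\ge0$ and $y+tx+f\ge0$ are equivalent. We may therefore replace $V$ by $V_{p+f}$.

Finally, apply the order automorphism $L_{Q(x)^{-1}+p'}$, which commutes with $P$ and $P'$ and fixes $p'$. Write $Q_t=Q(tx)$ for $t$ in the open interval $I=\{t:tx\in D\}\supseteq[0,1]$. We have reached the following normal form.

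> **(N)** We have $Q_1=p\ne0$. The corner $H=H(x)$ is complementary to both $V_p$ and $V_{p'}$. The elements $Q_{t_0}-t_0^2p$ and $p-2Q_{1/2}$ are order units of $V_p$.

By Lemma 2.4, $\sigma=P\theta_x^{-1}:V_{p'}\to V_p$ is a $Z$-linear order isomorphism with $\sigma p'=p$. For a projection $r\le p'$, put
$$\bar r=p'-r,\qquad h_r=\sigma r+r,\qquad \theta_x^{-1}r=\sigma r+x_r+r.$$
Then $h_r'=h_{\bar r}$ and $x=x_r+x_{\bar r}$. By (1) and its version with $p,p'$ interchanged, $x_r\in V_{h_r}$.

We claim that for $s,t\in I$,
$$Q(sx_r+tx_{\bar r})=L_{\sigma r}Q_s+L_{\sigma\bar r}Q_t.\tag{2}$$
To see that the argument of $Q$ lies in $D$, compress order units witnessing $sx,tx\in D$ by $h_r$ and $h_{\bar r}$ respectively, and add them.

Now $-Q(y)$ is always the largest element of $V_p$ below $y+p'$. So by Lemma 2.2 the left side of (2) commutes with $h_r$. Positivity in $V_{h_r}+V_{h_{\bar r}}$ is tested componentwise. The first component of the left side is therefore the least $w\in V_{\sigma r}$ with $w+sx_r+r\ge0$. This does not depend on $t$, and taking $t=s$ identifies it as $L_{\sigma r}Q_s$. The second component is treated in the same way. This proves (2).

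In particular, **every $Q_t$ is central in $V_p$**.

**Lemma 4.1.** *In situation (N), the corner $V_p$ is commutative.*

*Proof.* Suppose not. Choose a projection $e=\sigma r$ that is not central in $V_p$, and put $\bar e=p-e$. Identify the centre of $V_p$ with $C(\Omega)$, and consider its ideals
$$J_1=\{c:ce=0\},\qquad J_2=\{c:c\bar e=0\}.$$
If $p=c_1+c_2$ with $c_i\in J_i$, then $e=c_2e=c_2$ is central. So $J_1+J_2$ is a proper ideal, and it vanishes at some $\xi\in\Omega$.

Put $\varphi(t)=Q_t(\xi)$. This is a nonnegative convex function on $I$, with $\varphi(0)=0$, $\varphi(1)=1$ and $\varphi(1/2)<1/2$.

For $a<b$ in $I$, let $\gamma_{ab}$ be the gap of $ax,bx$. It takes central values. Put $\kappa(t)=\gamma_{01}(t)(\xi)/\gamma_{01}(1/2)(\xi)$. We claim that
$$(1-t)\varphi(a)+t\varphi(b)-\varphi((1-t)a+tb)=\kappa(t)\left[\frac{\varphi(a)+\varphi(b)}2-\varphi\Big(\frac{a+b}2\Big)\right].\tag{3}$$

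If the bracket vanishes, then $\varphi$ is affine on $[a,b]$ and (3) holds. Otherwise, choose a central projection $j$ of $V_p$ with $j(\xi)=1$ on which $\gamma_{ab}(1/2)$ is bounded away from zero. Compress the pair $ax_r,\ bx_r+x_{\bar r}$ by $j+p'$. By (2) and Lemma 3.2(b), the resulting pair has gap
$$g(t)=j\big(\gamma_{ab}(t)e+\gamma_{01}(t)\bar e\big).$$
Since $g(1/2)$ is an order unit of $V_j$, Lemma 3.3(b) gives $g(t)=c_tg(1/2)$ with $c_t\in jC(\Omega)$. Applying $L_e$ and $L_{\bar e}$ yields
$$j\gamma_{ab}(t)-c_t\gamma_{ab}(1/2)\in J_1,\qquad j\gamma_{01}(t)-c_t\gamma_{01}(1/2)\in J_2.$$
Evaluation at $\xi$ proves (3).

Equation (3) is linear in $\varphi$ and invariant under translation. Convolving $\varphi$ with a sufficiently narrow smooth bump gives a smooth non-affine solution on a neighbourhood of $[0,1]$. Let $b\to a$ at a point $a$ where the second derivative of this solution is nonzero. Taylor's formula gives $\kappa(t)=4t(1-t)$.

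Now (3) says that $\varphi$ is a polynomial of degree at most two on $I$. It is nonnegative, it vanishes at the interior point $0$, and $\varphi(1)=1$. So $\varphi(t)=t^2$, contradicting $\varphi(t_0)>t_0^2$. ∎

## 5. Cones of rank two

This section is independent of the preceding ones. Let $W$ be a Banach order unit space of dimension at least two. Put
$$M(w)=\inf\{t:w\le t\},\qquad m(w)=-M(-w),\qquad S=\{q:m(q)=0,\ M(q)=1\}.$$
Every $w$ equals $M(w)q+m(w)q'$ for some $q\in S$. The set $B$ of nonzero boundary points of the cone consists of the positive multiples of elements of $S$. We assume:

> **(T)** For each $q\in S$ there are a state $\omega_q$ and order automorphisms $N_\lambda$, $\lambda>0$, such that
> $$N_\lambda N_\mu=N_{\lambda\mu},\quad N_\lambda q=q,\quad N_\lambda q'=\lambda q',\quad \omega_q(q)=1,\quad \omega_qN_\lambda=\omega_q.$$

Since $\alpha N_{\beta/\alpha}1=\alpha q+\beta q'$, the order automorphisms act transitively on the order units.

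Call $b\in B$ *strongly extreme* if
$$\sup\{\operatorname{dist}(y,\mathbb Rb):\pm y\le b+\lambda\}\to0\quad\text{as }\lambda\downarrow0.$$
This property is invariant under order automorphisms, and it implies that $b$ spans an extreme ray. For $q\in S$ and $0<\lambda\le1$, put
$$\rho_\lambda(q)=\sup\{\operatorname{dist}(y,\mathbb Rq):\pm y\le q+\lambda q'\}.$$
This is the norm of the operator induced by $N_\lambda$ on $W/\mathbb Rq$. It is at most $1$, and it is nondecreasing and submultiplicative in $\lambda$. Since $q+\lambda q'\le q+\lambda\le2(q+\lambda q')$, we have a dichotomy:
$$\text{either $q$ is strongly extreme and }\rho_\lambda(q)\to0,\quad\text{or }\rho_\lambda(q)=1\text{ for all }\lambda\le1.\tag{4}$$

For fixed $\lambda$, the function $\rho_\lambda$ is continuous, because $q+\lambda q'\ge\lambda$. So the strongly extreme points form an open subset of $B$.

We also have $\|y-\omega_q(y)q\|\le2\operatorname{dist}(y,\mathbb Rq)$. Hence, for strongly extreme $q$,
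$$N_\lambda w\to\omega_q(w)q\quad\text{as }\lambda\downarrow0.\tag{5}$$

**Proposition 5.1.** *If $W$ satisfies (T) and has a strongly extreme point, then it is a spin factor. That is, $W=\mathbb R1\oplus Y$, where $Y$ is a Hilbert space and the cone is $\{t+y:\|y\|\le t\}$.*

*Proof.* This is clear in dimension two, so assume $\dim W\ge3$.

*Step 1: every point of $B$ is strongly extreme.* Let $q\in S$ be strongly extreme. By (5), openness and invariance, so is every $b\in B$ with $\omega_q(b)>0$.

Now let $b\in B$ satisfy $\omega_q(b)=0$. Choose $s\in S\setminus\{q,q'\}$. Replacing $s$ by $s'$ if necessary, assume $\omega_q(s)>0$. The elements $s+q$ and $s+b$ do not span extreme rays, and $\omega_q$ is positive on both. They are therefore order units.

Take an order automorphism $G$ with $G(s+q)=1$. Then $Gq\in S$ is strongly extreme, and
$$\omega_{Gq}(Gb)=\omega_{Gq}(G(s+b))>0.$$
So $Gb$ is strongly extreme, and hence so is $b$.

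*Step 2: approximate transitivity.* Call $(a,b)$ a *pair* if $a,b\in B$ are not proportional. By Step 1, $a+b$ is then an order unit. Move it to $1$ and use (T). This shows that $(a,b)$ and $(\alpha a,\beta b)$ lie in the same orbit for all $\alpha,\beta>0$.

If $(c,b)$ is another pair, then (5), followed by such a rescaling, shows that $(a,b)$ lies in the closure of the orbit of $(c,b)$. The same holds for changes of the second entry. As $B$ contains at least three rays, any two pairs are connected by successive changes of one entry. So every orbit of pairs is dense.

In particular, for $q,r\in S$ there are order automorphisms $G_n$ with
$$G_nq\to r,\qquad G_nq'\to r'.\tag{6}$$
Then $G_n1\to1$, so $\|G_n^{\pm1}\|\to1$. It follows that $\rho_\lambda(q)=\rho_\lambda(r)$. Denote the common value by $\rho_\lambda$. It tends to $0$ with $\lambda$.

*Step 3: $M+m$ is linear.* Give $W/\mathbb R1$ the equivalent norm $M-m$. Its unit sphere is the image of $S$. Suppose that $q_1,q_2\in S$ have midpoint $\alpha q+\beta q'$, with $\alpha-\beta\ge1-\lambda$. Then $\beta\le\lambda$ and $1-\alpha\le\lambda$. So $y=(q_1-q_2)/2$ satisfies
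$$\pm y\le q+\lambda q',\qquad \pm y\le\lambda q+q'.$$
Hence $\operatorname{dist}(y,\mathbb Rq)\le\rho_\lambda$ and $|\omega_q(y)|\le\lambda$, which gives $\|y\|\le\lambda+2\rho_\lambda$.

Thus $W/\mathbb R1$ is uniformly convex. The ultrapower $\widetilde W$ of $W$ along a free ultrafilter on $\mathbb N$ is therefore reflexive.

Ryll-Nardzewski's theorem [RN] says that a group of weakly continuous affine isometries of a nonempty weakly compact convex set has a fixed point. Apply it to the surjective linear isometries of $\widetilde W$ that fix $1$, acting on
$$\{\psi\in\widetilde W^*:\|\psi\|=\psi(1)=1\}.$$
Let $\psi$ be a fixed point. The sequence in (6) defines such an isometry taking $q$ to $r$. So $\psi$ is constant on $S$, and the constant is $1/2$ because $q+q'=1$. Hence $M+m=2\psi$ on $W$.

*Step 4: the parallelogram law.* Put $Y=\ker(M+m)$. The cone is $\{t+y:y\in Y,\ \|y\|\le t\}$.

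For an order unit $u$, let $M_u(w)=\inf\{t:w\le tu\}$. By Step 3 and homogeneity, $M_u(-w)-M_u(w)$ is linear in $w$. Fix $x,y\in Y$ and take $u=1+\varepsilon y$ with $\varepsilon>0$ small. Then $M_u(\pm x)$ is the solution of $t=\|x\mp t\varepsilon y\|$. Writing $f(s)=\|x+sy\|$, we obtain
$$\ell_y(x):=\lim_{\varepsilon\downarrow0}\frac{M_u(-x)-M_u(x)}\varepsilon=\|x\|\big(f'_+(0)+f'_-(0)\big).$$
So $\ell_y$ is linear and $\ell_y(y)=2\|y\|^2$. For almost every $s$,
$$\frac d{ds}\|x+sy\|^2=\ell_y(x+sy)=\ell_y(x)+2s\|y\|^2.$$
Integration gives the parallelogram law. ∎

## 6. The commutative case

We return to (N). By Lemma 4.1, $V_p$ is commutative. Write $Z=C(X)$ for the centre of $V$, and identify central projections with clopen subsets of $X$. Call a corner a *line* if it is $Z$-linearly order isomorphic to $Z$.

Call a projection $s$ *full* if $ks\ne0$ for every nonzero central projection $k$. In that case $c\mapsto cs$ is an isometric order embedding of $Z$. So $V_s$ is a line whenever $s$ is full and every projection below $s$ has the form $ks$.

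**Lemma 6.1.** *The corners $V_p$ and $V_{p'}$ are lines.*

*Proof.* Any corner order isomorphic to $V_p$ is a vector lattice. It is therefore commutative, since Riesz decomposition shows that each of its effects commutes with each of its projections. In particular, $V_{p'}$ is commutative.

Fix a projection $r\le p'$ and put $F=V_{\sigma\bar r+r}$. If $v\ge0$ and $\theta_x^{-1}v\in F$, then $v\in V_r$ and $\sigma v\in V_{\sigma\bar r}$, so $v=0$. Moreover,
$$\sigma\bar r+r+z(x)=L_{h_r}(p'+z(x))+L_{h_{\bar r}}(p+z(x))$$
is an order unit. Thus $F$ is complementary to $H$. By Lemma 2.4 it is order isomorphic to $V_p$, and so it is commutative.

Let $y\in D$ and $b=\theta_y^{-1}r$. By (1), $b\in V_{p+r}$, and so $L_{\sigma\bar r+p'}b\in F$. Commutativity of $F$ gives
$$0\le L_{\sigma\bar r}b\le L_{\sigma\bar r+p'}b.$$
By Lemma 3.2(a), $L_{\sigma\bar r}b=0$. Hence $b\in V_{h_r}$. In the same way, $z(y)-b\in V_{h_{\bar r}}$.

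So $h_r$ commutes with every $z(y)$. It also commutes with $V_p$ and $V_{p'}$. These elements span $V$, so $h_r$ is central, and we have $\sigma r=h_rp$ and $r=h_rp'$. Finally, $\sigma(kp')=kp$ for central $k$, so $p$ and $p'$ are both full. ∎

Every $b\ge0$ now has a *central support* $\operatorname{cs}(b)$, the least central projection $k$ with $kb=b$. Indeed, if $Pb=\alpha p$ and $P'b=\beta p'$ with $\alpha,\beta\in Z_+$, then $\operatorname{cs}(b)=(\alpha+\beta)^\circ$.

**Lemma 6.2.** *If $q_1,q_2,q_3$ are orthogonal projections, then $\operatorname{cs}(q_1)\operatorname{cs}(q_2)\operatorname{cs}(q_3)=0$.*

*Proof.* Suppose not. We may freely cut down by nonzero central projections, so assume that all three are full. Orthogonal projections in a line have disjoint central supports. It therefore suffices to show that $q_2$ and $q_3$ lie in a common line.

Let $\alpha_np$, with $\alpha_n\in Z_+$, be the largest element of $V_p$ below $q_1+1/n$. Then $\alpha_n$ decreases to some $\alpha\in Z_+$, and $\alpha p\le q_1$. If $\alpha\ne0$, cut down so that $\alpha$ is invertible. Then $p\le q_1$, so $q_2,q_3\in V_{p'}$.

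If $\alpha=0$, cut down so that $\alpha_n\le1/2$ for some $n$. The element $z=q_1+1/n-\alpha_np$ is an order unit of a corner $K$ complementary to $V_p$. By Lemma 2.4, $K$ is a line, so $K_+=Z_+z$. We have
$$z+q_1'\ge1/2,\qquad L_{q_1}z\ge q_1/2.$$
Since $q_1$ is full, the second inequality gives $K\wedge V_{q_1'}=0$. So $V_{q_1'}$ and $V_p$ have the common complement $K$. By Lemma 2.4, $V_{q_1'}$ is a line. ∎

**Lemma 6.3.** *Every $a\in V$ has the form $a=M(a)q+m(a)q'$, where $M(a)\ge m(a)$ are central and $q$ is a projection such that $V_q$ and $V_{q'}$ are lines.*

*Proof.* Take a commutative algebra $C(Y)$ as in (B) containing $a$ and $Z$. Let $\pi:Y\to X$ be the surjection dual to the inclusion of $Z$. It maps each clopen set onto its central support, so it is open. By Lemma 6.2, its fibres have at most two points.

The fibrewise maximum $M$ and minimum $m$ of $a$ are therefore continuous, and $(M-a)(a-m)=0$. The projections $s=(a-m)^\circ$ and $t=(M-a)^\circ$ are orthogonal. Their sum is $k=(M-m)^\circ\in Z$, and each has central support $k$.

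Put $q=s+k'p$. Then $q$ and $q'$ are full, and $a=Mq+mq'$. If $r\le q$ is a projection, Lemma 6.2 applied to $r,\ q-r,\ q'$ gives $r=\operatorname{cs}(r)q$. So $V_q$ is a line, and by symmetry so is $V_{q'}$. ∎

For such a $q$, the formula $L_qb=\omega_q(b)q$ defines a positive unital $Z$-linear map $\omega_q:V\to Z$. In Lemma 6.3 we have $\omega_q(a)=M(a)$. Hence $M(a)$ is the least central element above $a$, and $m(a)=-M(-a)$. In particular, $M$ is monotone and sublinear, and $M(ka)=kM(a)$ for central projections $k$.

For $\xi\in X$, consider the seminorm
$$\|a\|_\xi=\max\{|M(a)(\xi)|,|m(a)(\xi)|\}=\inf\{\|ka\|:k\text{ a central projection},\ k(\xi)=1\}.$$
It is the quotient norm on $W_\xi=V/\{a:\|a\|_\xi=0\}$. Thus $W_\xi$ is a Banach order unit space. Its cone $\{m(\cdot)(\xi)\ge0\}$ is the image of $V_+$.

Positive $Z$-linear maps descend to $W_\xi$. By Lemma 6.3, each $W_\xi$ satisfies (T), with $N_\lambda=L_{q+\lambda q'}$.

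The next proof is a centre-valued version of the proof of Simons's inequality [Si].

**Lemma 6.4.** *There is no sequence $b_n\downarrow0$ in $E$ with $M(b_n)\ge1/4$ for all $n$.*

*Proof.* Suppose there is one. Put $v_0=0$ and $\varepsilon_j=4^{-j-1}$. Given $v_{j-1}$, let
$$\mu_j=\inf_nM(v_{j-1}+2^{1-j}b_n),$$
with the infimum taken in $Z$.

The cozero sets $\{M(v_{j-1}+2^{1-j}b_n)<\mu_j+\varepsilon_j\}$, for $n\ge j$, increase and have dense union. Their closures are clopen. Disjointify these closures to obtain central projections $k_n$, and let $y_j$ be the order sum $\sum_{n\ge j}k_nb_n$. Then $k_ny_j=k_nb_n$, and
$$0\le y_j\le b_j,\qquad M(v_{j-1}+2^{1-j}y_j)\le\mu_j+\varepsilon_j.\tag{7}$$
Put $v_j=v_{j-1}+2^{-j}y_j$, and let $v$ be the norm limit of the $v_j$.

We claim that $M(v)\ge\mu_j$. Fix $N\ge j$. Every point of some dense open set has a clopen neighbourhood $k$ and an index $n$ such that $ky_i\ge kb_n$ for $j\le i\le N$. Then
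$$kv\ge k(v_{j-1}+2^{1-j}b_n-2^{-N}).$$
So $M(v)\ge\mu_j-2^{-N}$ on a dense set, and hence everywhere. Letting $N\to\infty$ proves the claim.

By Lemma 6.3, choose $\omega=\omega_q$ with $\omega(v)=M(v)$. Put $\tau_j=2^{j-1}\omega(v-v_{j-1})$. By (7) and the claim, $\omega(y_j)\le\tau_j+2^{j-1}\varepsilon_j$. Therefore
$$\tau_{j+1}=2\tau_j-\omega(y_j)\ge\tau_j-2^{-j-3}.$$
Since $\tau_1\ge\mu_1\ge1/4$, we get $\tau_j\ge1/8$ for all $j$.

But $v-v_{j-1}\le2^{1-j}b_j$, so $\omega(b_j)\ge1/8$. This says that $L_qb_j\ge q/8$ for all $j$, contradicting $L_qb_j\downarrow0$. ∎

**Lemma 6.5.** *Some $W_\xi$ has a strongly extreme point.*

*Proof.* Suppose not. Let $w\in V$ satisfy $m(w)>0$ and $M(w)>1/2$ everywhere on $X$. We claim that some $\tilde w\in V$ satisfies, everywhere on $X$,
$$m(\tilde w)>0,\quad m(w-\tilde w)>0,\quad M(\tilde w)>1/2,\quad M(w-\tilde w)>1/4.\tag{8}$$
These are open conditions on $\xi$, and local solutions can be glued over a finite clopen partition. So it suffices to solve (8) in each $W_\xi$.

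There we have $w=\alpha q+\beta q'$, with $\alpha>1/2$ and $\beta>0$. For small $\lambda$, we have $w\ge\alpha(q+\lambda q')$. By (4), choose $y$ with $\pm y\le q+\lambda q'$ and $\operatorname{dist}(y,\mathbb Rq)>1-\lambda$. Changing the sign of $y$ if necessary, assume $M(y)>1-\lambda$.

Put $d=\alpha(q+\lambda q'+y)/2$. Then $0\le d\le w$. Moreover, $d\ge\alpha y$ and $w-d\ge\alpha(q+\lambda q'-y)/2\ge0$. Hence
$$M(d)\ge\alpha(1-\lambda),\qquad M(w-d)\ge\alpha(1-2\lambda)/2.$$
For small $\lambda,\eta>0$, the element $\tilde w=(1-2\eta)d+\eta w$ solves (8).

Starting from $w_1=1$, we obtain a decreasing sequence of effects $w_n$ with $M(w_n-w_{n+1})\ge1/4$. The sequence $b_n=w_n-\inf_iw_i$ contradicts Lemma 6.4. ∎

*Proof of Proposition 3.1.* If the proposition fails, we reach (N). By Lemmas 4.1 and 6.5 and Proposition 5.1, some $W_\xi$ is a spin factor $\mathbb R1\oplus Y$.

In this spin factor, $p=(1+e)/2$ for a unit vector $e\in Y$. The only states with value $1$ at $p$ and at $p'$ are $t+y\mapsto t\pm\langle e,y\rangle$. They are induced by $\omega_p$ and $\omega_{p'}$, so both vanish at $x$. Hence $x\in Y$ and $x\perp e$. Since $p+x+p'\ge0$, we have $\|x\|_\xi\le1$.

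For every real $\alpha>t_0^2$, the element
$$\alpha p+t_0x+p'=\frac{\alpha+1}2+\frac{\alpha-1}2\,e+t_0x$$
is therefore an order unit of $W_\xi$. So $k(\alpha p+t_0x+p')\ge0$ in $V$ for some nonzero central projection $k$. Adding $k'z(t_0x)$ and using the minimality of $Q_{t_0}$ gives $kQ_{t_0}\le\alpha kp$. For $\alpha$ close to $t_0^2$, this contradicts (N). ∎

## 7. The Jordan product

*Proof of Theorem 1.1.* Let $E$ be a convex σ-SEA. For a projection $p$, put
$$\Lambda_t^p=t^2P+t(\mathrm{id}-P-P')+P',\qquad T_p=\tfrac12(\mathrm{id}+P-P').$$

**The maps $\Lambda^p_t$ are positive.** Let $0<t\le1$, and let $u=w+x+v$ be an order unit, decomposed as in §3. The order automorphism $L_{p+v^{-1}}$ commutes with $\Lambda^p_t$. To prove $\Lambda_t^pu\ge0$, we may therefore assume $v=p'$. Then $t^2w\ge t^2Q(x)\ge Q(tx)$ by Proposition 3.1, as required.

The cone is closed, so $\Lambda_t^p$ is positive. For $t\ge1$, use $\Lambda_t^p=t^2\Lambda_{1/t}^{p'}$.

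Thus $e^{sT_p}=\Lambda^p_{e^{s/2}}$ is positive for all real $s$. In other words, $T_p$ is an *order derivation*. The rest of the construction follows [AS, Chapter 9] and [WW].

**Symmetry.** Order derivations are closed under commutators, since
$$e^{s[A,B]}=\lim_n\big(e^{sA/n}e^{B/n}e^{-sA/n}e^{-B/n}\big)^{n^2}.$$
If $A$ is an order derivation, then $P'e^{sA}p$ is positive for all $s$ and vanishes at $s=0$. So $P'Ap=0$, and likewise $PAp'=0$.

Let $p,q$ be projections. Put $\delta=[T_p,T_q]$ and $y=\delta1=T_pq-T_qp$. Then
$$Py=PT_qp'=0,\qquad P'y=-P'T_qp=0.$$
Hence $T_py=y/2$, and by symmetry $T_qy=y/2$. So $\delta y=0$, and $1+sy=e^{s\delta}1\ge0$ for all real $s$. Therefore $y=0$, that is,
$$T_pq=T_qp.$$

**The product.** It follows that $p*q=T_pq$ extends to a well-defined symmetric bilinear map on the span of the projections, with unit $1$.

A simple element $b$ of norm at most $1$ is a convex combination of elements $2p-1$. Each of these acts as the contraction $P-P'$. So $\|a*b\|\le\|a\|\|b\|$ for simple $b$. For fixed $a$ in the span, multiplication by $a$ is a bounded operator, and simple elements are dense. The bound therefore holds in general, and $*$ extends continuously to $V$.

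For commuting projections, $T_pq=pq$ and $[T_p,T_q]=0$. So for simple $a$, the element $a*a$ is the square given by (B), and the Jordan identity holds. By (B) and continuity, both statements hold for every $a$.

Consequently $\|a*a\|=\|a\|^2$, the squares are exactly the positive elements, and $\|a*a\|\le\|a*a+b*b\|$. Thus $V$ is a JB-algebra with the given order and unit. It is monotone σ-complete by (A). Finally, $U_p=2T_p^2-T_p=L_p$.

**The converse.** Let $V$ be a monotone σ-complete unital JB-algebra. By [W3, main theorem and Theorem 4.2], the product $a\circ b=U_{\sqrt a}b$ satisfies S1–S5, and $a\mid b$ holds if and only if $a*(c*b)=(a*c)*b$ for all $c$. It remains to check S6.

For an order unit $c$, the map $U_c$ is an order automorphism, so it preserves monotone limits. Suppose $b_n\downarrow0$ in $E$ and $d\le U_{\sqrt a}b_n$ for all $n$. Then $d\le\|U_{\sqrt a}-U_{\sqrt a+\varepsilon}\|$ for every $\varepsilon>0$, so $d\le0$. This proves the first part of S6.

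For $\|c\|<1$, multiplication by $c$ equals $(U_{1+c}-U_{1-c})/4$. So for fixed $a,c$, the map $b\mapsto a*(c*b)-(a*c)*b$ is a difference of two positive maps that preserve monotone limits. Its kernel is closed under such limits. This proves the second part. ∎

*Proof of Corollary 1.2.* A convex normal SEA is a convex σ-SEA, and directed completeness of $E$ gives monotone completeness of $V$ by rescaling. The converse argument above applies unchanged to directed sets. A JBW-algebra is, by definition, a monotone complete JB-algebra with separating normal states. ∎
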